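\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm i}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dav}{d_{\rm av}}
\numberwithin{equation}{section}

\begin{document}

\title{Exact solitons of the non-averaged dispersion managed NLS with zero average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nonlinear Schr\"odinger equation with a time periodic dispersion coefficient of mean zero has exact solitons for every Floquet multiplier other than $1$. Neither averaging nor a small parameter is used. The result covers all piecewise constant, nowhere vanishing dispersion maps and all mass subcritical powers, as well as the sinusoidal map for the cubic equation on the line. The solitons of the cubic equation decay exponentially in space and in frequency. Two nonexistence results show that the assumptions on the power and on the map are sharp.
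\end{abstract}

\section{Introduction}

This paper is concerned with the dispersion managed nonlinear Schr\"odinger equation
\begin{align}\label{eq}
\im\partial_t u+d(t)\Delta u+|u|^{p-2}u=0,\qquad u:\R\times\R^n\to\C,
\end{align}
where $p>2$. The dispersion map $d\in L^1_{\rm loc}(\R;\R)$ has period $1$ and satisfies
\begin{align}\label{mean}
\dav:=\int_0^1d(t)\,dt=0.
\end{align}
For $n=1$ and $p=4$, this is the standard model of an optical fiber line whose dispersion is fully compensated in each period. We put
\begin{align*}
D(t):=\int_0^td(t')\,dt',\qquad U(t):=e^{\im D(t)\Delta},\qquad N(u):=|u|^{p-2}u,\qquad \alpha:=\frac{n(p-2)}4 .
\end{align*}
We suppose that $D$ has a density $\psi$, that is,
\begin{align*}
\int_0^1F(D(t))\,dt=\int_\R F(s)\psi(s)\,ds\qquad\text{for all Borel }F\geq0 .
\end{align*}
Our existence results hold under either of the following conditions.
\begin{itemize}
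\item[(H1)] $2<p<2+4/n$ and $\psi\in L^{1/(1-\alpha)}(\R)$.
\item[(H2)] $n=1$, $p=4$ and $d(t)=\pi\sin2\pi t$.
\end{itemize}
If $d$ changes sign finitely many times per period and $|d|$ is bounded below, then $\psi$ is bounded. So (H1) contains the piecewise constant maps used in optics. Under (H2) we have $D(t)=\sin^2\pi t$ and $\psi(s)=\pi^{-1}(s(1-s))^{-1/2}$ on $(0,1)$, which just fails (H1). In both cases
\begin{align}\label{weak}
0<\alpha<1\quad\text{and}\quad\psi\in L^{1/(1-\alpha),\infty}(\R).
\end{align}

Our goal is to construct dispersion managed solitons, that is, localized solutions of \eqref{eq} with $u(t+1)=e^{\im\mu}u(t)$. Such pulses were observed numerically in the 1990s, including at $\dav=0$ \cite{SKDBB,NDFK}. Their rigorous theory has been developed for a different equation, obtained from \eqref{eq} by averaging \cite{GT,AB}. For $\dav=0$ its stationary form is, after a normalization,
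\begin{align}\label{GT}
\varphi=\int_0^1U(t)^{-1}N(U(t)\varphi)\,dt .
\end{align}
A solution of \eqref{GT} gives only an approximate solution of \eqref{eq}, of small amplitude and on a finite time interval. The existence of solitons for the non-averaged equation is recorded as an open question in \cite{Murphy}.

The difficulty is a resonance with the continuous spectrum. Once the periodic part of the linear flow is factored out, a soliton is a superposition of the frequencies $\mu+2\pi m$, $m\in\Z$, and the remaining linear operator is $\dav\Delta$. If $\dav\neq0$, its spectrum is a half line, which contains infinitely many of these frequencies. For the discrete NLS, Maeda \cite{Maeda} constructed exact quasi-periodic solutions from the observation that an arithmetic progression of frequencies can miss a \emph{bounded} continuous spectrum entirely. Although \eqref{eq} is posed on $\R^n$, this idea applies under \eqref{mean}. Indeed, the spectrum collapses to $\{0\}$, and the nonresonance condition of \cite{Maeda} becomes
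\begin{align}\label{nonres}
\mu+2\pi m\neq0\qquad\text{for all }m\in\Z .
\end{align}
We show that \eqref{nonres} suffices for existence, with no smallness assumption.

The following notation is used throughout.
\begin{itemize}
\item $Q:=(0,1)\times\R^n$, and $\|\cdot\|_q$ is the norm of $L^q(Q)$. The norm of $L^2=L^2(\R^n)$ is written $\|\cdot\|_{L^2}$. The conjugate exponent of $q$ is $q'$, and $L^{q,b}$ is the Lorentz space.
\item $\ip fg:=\mathop{\rm Re}\int f\overline g$, the integral being over $Q$ or over $\R^n$. Derivatives of nonlinear maps are taken over $\R$.
\item $\Sigma:=\{f\in H^1(\R^n)\ |\ |x|f\in L^2\}$.
\item $(Tf)(t):=U(t)f$ for $t\in[0,1]$, and $T^*g:=\int_0^1U(t)^{-1}g(t)\,dt$.
\item $a\lesssim b$ stands for $a\leq Cb$ with a constant $C$.
\end{itemize}

\begin{definition}
A \emph{soliton with exponent $\mu$} is a nonzero $u\in C([0,1];L^2)\cap L^p(Q)$ such that
\begin{align}\label{duh}
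u(t)=U(t)u(0)+\im\int_0^tU(t)U(t')^{-1}N(u(t'))\,dt',\qquad u(1)=e^{\im\mu}u(0).
\end{align}
It extends to a global solution of \eqref{eq} by $u(t+1)=e^{\im\mu}u(t)$. A \emph{ground state} is a soliton which minimizes $\|u\|_p$ among all solitons with the same exponent.
\end{definition}

The integral in \eqref{duh} converges in $H^{-n}\supset L^{p'}(\R^n)$. Our main result is the following.

\begin{theorem}\label{thm:1}
Assume {\rm(H1)} or {\rm(H2)}. Then for every $\mu\in(0,2\pi)$, equation \eqref{eq} has a ground state with exponent $\mu$.
\end{theorem}

The linear flow over one period is the identity, so there is no elliptic equation from which regularity or decay would follow. Both hold nevertheless.

\begin{theorem}\label{thm:2}
Assume \eqref{weak}, and let $u$ be any soliton with exponent $\mu\in(0,2\pi)$. Then $u\in C(\R;\Sigma)$. If $n=1$ and $p=4$, there exists $c>0$ such that
\begin{align*}
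\sup_{t\in\R}\left(\|e^{c|x|}u(t)\|_{L^2}+\|e^{c|\xi|}\widehat u(t)\|_{L^2}\right)<\infty .
\end{align*}
\end{theorem}

The next theorem connects our solitons with those of the averaged theory.

\begin{theorem}\label{thm:3}
Assume {\rm(H1)} or {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] There exists $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0)$ there is a ground state with $\|u(0)\|_{L^2}^2=\lambda$.
\item[\rm(ii)] Let $u_j$ be ground states with exponents $\mu_j\downarrow0$. Along a subsequence, and up to the symmetries of section \ref{sec:sym}, we have $\mu_j^{-1/(p-2)}u_j\to T\varphi$ in $C([0,1];L^2)$. Here $\varphi\neq0$ solves \eqref{GT} and maximizes $\|Tf\|_p/\|f\|_{L^2}$.
\end{itemize}
\end{theorem}

The scaling $u\mapsto\varepsilon^{-1/(p-2)}u(t/\varepsilon)$ turns Theorem \ref{thm:3} (i) into a statement on strong dispersion management.

\begin{corollary}
Assume {\rm(H1)} or {\rm(H2)}, and let $\lambda>0$. If $0<\varepsilon<(\lambda_0/\lambda)^{(p-2)/2}$, then
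\begin{align*}
\im\partial_tu+\varepsilon^{-1}d(t/\varepsilon)\Delta u+N(u)=0
\end{align*}
has a solution with $\|u(0)\|_{L^2}^2=\lambda$ which is $\varepsilon$-periodic up to a constant phase.
\end{corollary}

Finally, the restrictions in (H1) are not technical.

\begin{theorem}\label{thm:4}
In each of the following cases, \eqref{eq} has no soliton in $C(\R;\Sigma)$, for any $\mu\in\R$.
\begin{itemize}
\item[\rm(i)] $p\geq2+4/n$, $(n-2)p<2n$, and $d$ is a two step map. That is, $d$ satisfies \eqref{mean} and equals a nonzero constant on each of $(0,t_1)$ and $(t_1,1)$.
\item[\rm(ii)] $n=1$, $p=4$ and $D(t)=\sin^2\left(\pi t+\frac\epsilon2\sin2\pi t\right)$ with $0<|\epsilon|<1$.
\end{itemize}
\end{theorem}

\begin{remark}
For two step maps and energy subcritical powers, solitons in $C(\R;\Sigma)$ therefore exist if and only if $p<2+4/n$. The maps in (ii) satisfy \eqref{weak}, so by Theorem \ref{thm:2} they have no soliton at all with $\mu\in(0,2\pi)$. Hence the Lebesgue space in (H1) cannot be replaced by the weak one. Moreover, the solitons of the sinusoidal map are destroyed by arbitrarily small analytic changes of the map.
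\end{remark}

\begin{remark}
A bounded, positive, $1$-periodic coefficient in front of $N(u)$, which models loss and amplification, is removed by a change of time and of amplitude. This preserves \eqref{mean} and (H1). Any sinusoidal map of minimal period $1$ and mean zero reduces to (H2) by a shift of $t$ and a dilation of $x$.
\end{remark}

Let us compare these results with earlier work. For the averaged equation, ground states were constructed by Zharnitsky--Grenier--Jones--Turitsyn \cite{ZGJT} when $\dav>0$ and by Kunze \cite{Kunze} when $\dav=0$. General maps and nonlinearities were treated in \cite{HL12,CHL}, and we follow these papers in describing the map through $\psi$. Smoothness and decay for \eqref{GT} were proved in \cite{Stan,HL09}, and exponential decay in space and frequency by Erdo\u{g}an--Hundertmark--Lee \cite{EHL}.

For the non-averaged equation, well-posedness and averaging theorems can be found in \cite{ZGJT,ASS,CL,Murphy}. They yield solutions which resemble a soliton for a long but finite time. To our knowledge, no exact soliton was known under \eqref{mean}, even of small amplitude. For $\dav>0$, the formal and numerical analysis of Pelinovsky--Yang \cite{PY} predicts a slow radiative decay, caused by the resonances described above. Lushnikov \cite{Lush} excluded solitons when $\dav$ is sufficiently negative. We prove nothing about $\dav\neq0$, nor about stability.

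We next explain the proofs. As in \cite{Maeda}, the starting point is an expansion along the progression of frequencies,
\begin{align*}
u(t)=U(t)\sum_{m\in\Z}e^{\im(\mu+2\pi m)t}v_m .
\end{align*}
By \eqref{nonres}, the linear part of the equation for $v_m$ has an inverse of size $O((1+|m|)^{-1})$. In \cite{Maeda} the resulting system is solved by a contraction near linear eigenfunctions. Here there is no isolated eigenvalue of finite multiplicity to bifurcate from, and we do not know whether any solution of \eqref{GT} is nondegenerate. Instead, we sum the inverses to a symmetric operator $K_\mu:L^{p'}(Q)\to L^p(Q)$ and maximize its quadratic form. This is the dual method of Clarke--Ekeland \cite{CE} and Brezis--Coron--Nirenberg \cite{BCN}, in a form close to that of Ev\'equoz--Weth \cite{EW}.

Compactness holds only modulo translations and Galilean boosts. The case (H2) is moreover critical, since a pulse may concentrate at a zero of $d$. We undo this concentration by a lens transform, which turns out to be an exact symmetry of the sinusoidal equation. (For such transformations of NLS with variable coefficients, see \cite{GW}.) The same symmetry produces an obstruction of Kazdan--Warner type \cite{KW} for nearby maps, and this is Theorem \ref{thm:4} (ii). For Theorem \ref{thm:2} we use a variant of Angenent's parameter trick \cite{Ang}. The solitons near $u$ lie on a finite dimensional manifold, and this forces the translates and boosts of $u$ to depend regularly on their parameters.

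Section \ref{sec:lin} introduces $K_\mu$, and section \ref{sec:sym} treats the symmetries and the compactness modulo them. Theorems \ref{thm:1}, \ref{thm:2}, \ref{thm:3} and \ref{thm:4} are proved in sections \ref{sec:1}--\ref{sec:4}, in this order. The appendix contains the proof of Lemma \ref{lem:str}.

\section{Linear estimates}\label{sec:lin}

In this section we only assume \eqref{weak}. We begin with the Strichartz estimates for $U(t)$.

\begin{lemma}\label{lem:str}
The operator $T:L^2\to L^p(Q)$ is bounded, and so is its adjoint $T^*:L^{p'}(Q)\to L^2$. There exists $\theta\in(0,1)$ such that
\begin{align}\label{refined}
\|Tf\|_p\lesssim\|f\|_{L^2}^{1-\theta}\|e^{\im s\Delta}f\|_{L^{2+4/n}(\R\times\R^n)}^\theta .
\end{align}
Further, for every bounded measurable $G:[0,1]^2\to\C$,
\begin{align}\label{inhom}
\left\|\int_0^1G(t,t')U(t)U(t')^{-1}g(t')\,dt'\right\|_p\lesssim\|G\|_{L^\infty}\|g\|_{p'} .
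\end{align}
\end{lemma}

We write $\|T\|$ for the norm of $T:L^2\to L^p(Q)$. For $\mu\in(0,2\pi)$, set
\begin{align}\label{K}
(K_\mu g)(t):=\frac12\int_0^1\left(\cot\frac\mu2+\im\,{\rm sgn}(t-t')\right)U(t)U(t')^{-1}g(t')\,dt' .
\end{align}
The scalar factor, including the $\frac12$, is the sum of the series $\sum_m(\mu+2\pi m)^{-1}e^{\im(\mu+2\pi m)(t-t')}$. Notice that
\begin{align}\label{split}
K_\mu=\tfrac12\cot\tfrac\mu2\;TT^*+K_\pi .
\end{align}
We also set
\begin{align*}
\kappa(\mu):=\sup\{\ip{K_\mu g}g\ |\ \|g\|_{p'}=1\}.
\end{align*}

\begin{lemma}\label{lem:K}
The operator $K_\mu$ is symmetric and bounded from $L^{p'}(Q)$ to $L^p(Q)\cap C([0,1];L^2)$. We have $0<\kappa(\mu)<\infty$ and
\begin{align}\label{K0}
(K_\mu g)(t)=U(t)\left(f+\im T^*(1_{[0,t]}g)\right),\qquad f=\frac{\im}{e^{\im\mu}-1}T^*g .
\end{align}
A nonzero $u\in L^p(Q)$ is a soliton with exponent $\mu$ if and only if $u=K_\mu N(u)$. In this case
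\begin{align}\label{lower}
\|u\|_p^{p-2}\geq\kappa(\mu)^{-1},
\end{align}
with equality if and only if $N(u)/\|N(u)\|_{p'}$ attains $\kappa(\mu)$.
\end{lemma}

\begin{proof}
Formula \eqref{K0} follows from $\im/(e^{\im\mu}-1)=\frac12\cot\frac\mu2-\frac\im2$. The bounds and the continuity in $t$ follow from Lemma \ref{lem:str}. Exchanging $t$ and $t'$ conjugates the scalar factor in \eqref{K}, so $K_\mu$ is symmetric.

By \eqref{mean} we have $U(1)=1$. Hence $u(t)=U(t)(f+\im T^*(1_{[0,t]}g))$ satisfies $u(1)=e^{\im\mu}u(0)$ exactly when $f$ is given by \eqref{K0}. This shows that \eqref{duh} is equivalent to $u=K_\mu N(u)$.

If $h\neq0$ is a Schwartz function and $g(t)=e^{\im\mu t}U(t)h$, then \eqref{K0} gives $K_\mu g=\mu^{-1}g$. Thus $\kappa(\mu)>0$. Finally, a soliton satisfies
\begin{align*}
\|u\|_p^p=\ip{K_\mu N(u)}{N(u)}\leq\kappa(\mu)\|N(u)\|_{p'}^2=\kappa(\mu)\|u\|_p^{2p-2},
\end{align*}
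which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $B\subset\R^n$ be a ball and $Q_B:=(0,1)\times B$. If $f_j\wto0$ in $L^2$, then $Tf_j\to0$ in $L^2(Q_B)$. If $g_j\wto0$ in $L^{p'}(Q)$, then $K_\mu g_j\to0$ in $L^2(Q_B)$.
\end{lemma}

\begin{proof}
By the local smoothing estimate \cite{CS}, $e^{\im s\Delta}f_j$ is bounded in $L^2_{\rm loc}(\R;H^{1/2}_{\rm loc})$. Its $s$-derivative is bounded in $L^\infty(\R;H^{-2})$. By the Aubin--Lions lemma, it tends to $0$ in $L^2_{\rm loc}(\R^{1+n})$. So the uniformly bounded functions $F_j(s):=\|e^{\im s\Delta}f_j\|_{L^2(B)}^2$ tend to $0$ in measure on the compact support of $\psi$. Since $\psi\in L^1$, we obtain $\|Tf_j\|_{L^2(Q_B)}^2=\int F_j\psi\,ds\to0$.

Next, write $(K_\mu g_j)(t)=U(t)v_j(t)$. By \eqref{K0}, $v_j(t)\wto0$ in $L^2$ for each $t$. Divide $[0,1]$ into $M$ intervals $I_k$ of equal length. On each $I_k$, let $\widetilde v_j$ be the value of $v_j$ at the left endpoint. By \eqref{K0} and $p'<2$,
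\begin{align*}
\|v_j-\widetilde v_j\|_2^2\lesssim\frac1M\sum_k\|1_{I_k}g_j\|_{p'}^2\leq\frac1M\|g_j\|_{p'}^2 .
\end{align*}
For fixed $M$, the first part gives $U(t)\widetilde v_j(t)\to0$ in $L^2(Q_B)$. It remains to let $M\to\infty$.
\end{proof}

\section{Symmetries}\label{sec:sym}

For $y,\xi\in\R^n$ and $\rho>0$, set
\begin{align*}
W_{y,\xi}f(x):=e^{\im\xi\cdot x}f(x-y),\qquad Z_\rho f(x):=\rho^{-n/2}f(x/\rho).
\end{align*}
By Galilean invariance,
\begin{align}\label{gal}
(\mathcal W_{y,\xi}u)(t):=U(t)W_{y,\xi}U(t)^{-1}u(t)=e^{\im\xi\cdot x-\im|\xi|^2D(t)}u(t,x-y-2D(t)\xi).
\end{align}

Under (H2) there is one more family of symmetries. For $\rho>0$ and $s\in[0,1]$, set
\begin{align*}
a(s):=\frac{1+(\rho^2-1)s}\rho,\qquad\sigma(s):=\frac{\rho s}{a(s)},\qquad\Lambda_\rho(s):=\exp\left(\frac{\im a'(s)x^2}{4a(s)}\right)Z_{a(s)} .
\end{align*}
Since $a''=0$ and $\sigma'=a^{-2}$, direct differentiation shows that $\Lambda_\rho(s)e^{\im\sigma(s)\Delta}f$ solves the free Schr\"odinger equation. This is the classical lens transform. As $\sigma(0)=0$, we get
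\begin{align}\label{lens}
\Lambda_\rho(s)e^{\im\sigma(s)\Delta}=e^{\im s\Delta}\Lambda_\rho(0).
\end{align}
Using also $\sigma(1)=1$, we have two expressions for $\Lambda_\rho(0)$:
\begin{align}\label{ends}
\Lambda_\rho(0)=e^{\im(\rho^2-1)x^2/4}Z_\rho^{-1}=e^{-\im\Delta}e^{\im(1-\rho^{-2})x^2/4}Z_\rho e^{\im\Delta}.
\end{align}

Let $\mathcal G$ be the set of finite products of constant phases, of the $W_{y,\xi}$ and, in the case (H2), of the $\Lambda_\rho(0)$. All its elements are unitary on $L^2$.

\begin{lemma}\label{lem:sym}
For each $R\in\mathcal G$ there is a linear isometry $\mathcal R$ of $L^p(Q)$ such that
\begin{align}\label{comm}
\mathcal RT=TR,\qquad T^*N(\mathcal Ru)=RT^*N(u),\qquad K_\mu N(\mathcal Ru)=\mathcal RK_\mu N(u).
\end{align}
In particular, if $u$ is a ground state with exponent $\mu\in(0,2\pi)$, then so is $\mathcal Ru$, and $(\mathcal Ru)(0)=Ru(0)$.
\end{lemma}

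\begin{proof}
The relations \eqref{comm} are stable under products, and are clear for constant phases. For $R=W_{y,\xi}$ take $\mathcal R=\mathcal W_{y,\xi}$. By \eqref{gal} it is an isometry which commutes with $N$ and with $K_\mu$, and \eqref{comm} follows.

Assume (H2) and let $R=\Lambda_\rho(0)$. Let $\tau$ be the increasing diffeomorphism of $[0,1]$ given by $\tan\pi\tau(t)=\rho\tan\pi t$. Since $D(t)=\sin^2\pi t$,
\begin{align*}
D(\tau(t))=\frac{\rho^2D(t)}{1+(\rho^2-1)D(t)}=\sigma(D(t)),\qquad\tau'(t)=\frac1{a(D(t))}.
\end{align*}
Define
\begin{align*}
(\mathcal Ru)(t):=\Lambda_\rho(D(t))u(\tau(t))=U(t)RU(\tau(t))^{-1}u(\tau(t)),
\end{align*}
where the second equality is \eqref{lens}. The second expression gives $\mathcal RT=TR$. The first gives $\|(\mathcal Ru)(t)\|_{L^4}^4=\tau'(t)\|u(\tau(t))\|_{L^4}^4$, so $\mathcal R$ is an isometry. It also gives $N(\mathcal Ru)(t)=\tau'(t)\Lambda_\rho(D(t))N(u(\tau(t)))$, that is,
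\begin{align*}
U(t)^{-1}N(\mathcal Ru)(t)=\tau'(t)\,RU(\tau(t))^{-1}N(u(\tau(t))).
\end{align*}
Since ${\rm sgn}(\tau(t)-\tau(t'))={\rm sgn}(t-t')$, the other two relations follow by a change of variables.

The last assertion of the lemma follows from \eqref{comm} and Lemma \ref{lem:K}.
\end{proof}

We will use the $L^2$ profile decomposition. It is due to Merle--Vega \cite{MV} for $n=2$, Carles--Keraani \cite{CK} for $n=1$ and B\'egout--Vargas \cite{BV} for $n\geq3$. See also \cite[Section 4]{KV}.

\begin{proposition}\label{prop:profile}
Let $f_j$ be bounded in $L^2$. Along a subsequence, there exist $\phi^l\in L^2$ $(l\geq1)$ and operators $\Gamma_j^l=W_j^le^{-\im s_j^l\Delta}Z_{\rho_j^l}$, each $W_j^l$ being a constant phase times some $W_{y,\xi}$, such that $(\Gamma_j^l)^{-1}f_j\wto\phi^l$ for each $l$ and
\begin{align*}
\lim_{L\to\infty}\limsup_{j\to\infty}\Big\|e^{\im s\Delta}\Big(f_j-\sum_{l\leq L}\Gamma_j^l\phi^l\Big)\Big\|_{L^{2+4/n}(\R\times\R^n)}=0 .
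\end{align*}
\end{proposition}

\begin{lemma}\label{lem:coc}
Assume {\rm(H1)} or {\rm(H2)}. Let $f_j$ be bounded in $L^2$ with $\liminf\|Tf_j\|_p>0$. Then, along a subsequence, there exist $R_j\in\mathcal G$ such that $R_jf_j$ has a nonzero weak limit.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:profile} and \eqref{refined}, there is an $l$ such that $\|T\Gamma_j^l\phi^l\|_p$ is bounded below along a subsequence. We drop the index $l$. In particular $\phi\neq0$. Replacing $f_j$ by $W_j^{-1}f_j$, we may assume $\Gamma_j=e^{-\im s_j\Delta}Z_{\rho_j}$.

The operators $T\Gamma_j$ are uniformly bounded. So $\|T\Gamma_jh\|_p$ is also bounded below for some Schwartz function $h$ close to $\phi$. The dispersive estimate gives $\|e^{\im s\Delta}h\|_{L^p}^p\lesssim(1+|s|)^{-2\alpha}$. Hence, by scaling,
\begin{align}\label{theta}
1\lesssim\|T\Gamma_jh\|_p^p\lesssim\int\psi(s)\Theta_j(s)\,ds,\qquad\Theta_j(s):=\left(\rho_j+\frac{|s-s_j|}{\rho_j}\right)^{-2\alpha}.
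\end{align}
If $\rho_j\to\infty$ or $|s_j|\to\infty$ along a subsequence, then $\Theta_j\to0$ uniformly on the support of $\psi$, contrary to \eqref{theta}. So we may assume $s_j\to s_\infty\in\R$ and $\rho_j\to\rho_\infty\in[0,\infty)$. If $\rho_\infty>0$, then $\Gamma_j$ converges strongly to a unitary operator $\Gamma$. Thus $f_j\wto\Gamma\phi\neq0$ and we are done.

Suppose $\rho_\infty=0$. Then $\Theta_j\to0$ almost everywhere, while $\int\Theta_j^{1/\alpha}ds=2$. So $\Theta_j\wto0$ in $L^{1/\alpha}(\R)$. Under (H1), this contradicts \eqref{theta}.

Under (H2) we have $\alpha=1/2$ and $\psi(s)\lesssim|s|^{-1/2}+|s-1|^{-1/2}$. For $b\in\{0,1\}$,
\begin{align*}
\int|s-b|^{-1/2}\Theta_j(s)\,ds=\int|z+z_j|^{-1/2}\frac{dz}{1+|z|},\qquad z_j:=\frac{s_j-b}{\rho_j^2}.
\end{align*}
The right hand side tends to $0$ if $|z_j|\to\infty$. By \eqref{theta}, for one value of $b$ we may therefore assume $z_j\to z_\infty\in\R$. Then
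\begin{align*}
Z_{\rho_j}^{-1}e^{\im b\Delta}f_j=e^{-\im z_j\Delta}\Gamma_j^{-1}f_j\wto e^{-\im z_\infty\Delta}\phi=:\phi_0\neq0 .
\end{align*}
We now use \eqref{ends}. If $b=0$, then $\Lambda_{\rho_j}(0)f_j\wto e^{-\im x^2/4}\phi_0$. If $b=1$, then $\Lambda_{1/\rho_j}(0)f_j\wto e^{-\im\Delta}e^{\im x^2/4}\phi_0$. Both limits are nonzero.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Fix $\mu\in(0,2\pi)$, and write $K=K_\mu$ and $\kappa=\kappa(\mu)$. We first construct approximate solitons at the level given by \eqref{lower}.

\begin{lemma}\label{lem:PS}
There exist $u_j\in L^p(Q)$ such that
\begin{align}\label{PS}
\|u_j\|_p^{p-2}=\kappa^{-1},\qquad\|u_j-KN(u_j)\|_p\to0 .
\end{align}
\end{lemma}

\begin{proof}
The functional $\mathcal E(g):=\kappa\|g\|_{p'}^2-\ip{Kg}g$ is nonnegative and of class $C^1$ on $L^{p'}(Q)$. Since $K$ is symmetric,
\begin{align*}
\tfrac12\mathcal E'(g)=\kappa\|g\|_{p'}^{2-p'}|g|^{p'-2}g-Kg .
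\end{align*}
By the definition of $\kappa$, $\mathcal E$ tends to $0$ along a sequence of unit vectors. Ekeland's variational principle \cite{Ek} then gives $g_j$ with $\|g_j\|_{p'}\to1$ and $\mathcal E'(g_j)\to0$ in $L^p(Q)$.

As $\mathcal E'$ is homogeneous of degree one, we can rescale $g_j$ so that $\kappa\|g_j\|_{p'}^{2-p'}=1$ while still $\mathcal E'(g_j)\to0$. Put $u_j:=|g_j|^{p'-2}g_j$. Then $g_j=N(u_j)$ and $\|u_j\|_p^{p-2}=\|g_j\|_{p'}^{2-p'}$, so \eqref{PS} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $u_j$ from Lemma \ref{lem:PS} and set
\begin{align}\label{fj}
f_j:=(KN(u_j))(0)=\frac\im{e^{\im\mu}-1}T^*N(u_j).
\end{align}
This sequence is bounded in $L^2$. We claim that $\liminf\|Tf_j\|_p>0$. Let $X_j(t):=\|1_{[0,t]}u_j\|_p$. By \eqref{K0} and \eqref{inhom},
\begin{align*}
X_j(t)\leq\delta_j+CX_j(t)^{p-1},\qquad\delta_j:=\|Tf_j\|_p+\|u_j-KN(u_j)\|_p .
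\end{align*}
The function $X_j$ is continuous, $X_j(0)=0$ and $p-1>1$. If $\delta_j\to0$ along a subsequence, a continuity argument gives $X_j(1)\leq2\delta_j\to0$. This contradicts \eqref{PS} and proves the claim.

Let $R_j$ be given by Lemma \ref{lem:coc}. By Lemma \ref{lem:sym}, replacing $u_j$ by $\mathcal R_ju_j$ preserves \eqref{PS} and replaces $f_j$ by $R_jf_j$. So we may assume that $f_j\wto f\neq0$ in $L^2$ and that $N(u_j)\wto g$ in $L^{p'}(Q)$. By \eqref{fj}, $g\neq0$.

Set $u:=Kg$. By Lemma \ref{lem:loc} and \eqref{PS}, $u_j\to u$ in $L^2(Q_B)$ for every ball $B$, and hence almost everywhere along a subsequence. Then $N(u_j)\to N(u)$ almost everywhere, and so $g=N(u)$. Thus $u=KN(u)$ and $u\neq0$, which means that $u$ is a soliton. Fatou's lemma gives $\|u\|_p^{p-2}\leq\kappa^{-1}$. By \eqref{lower}, $u$ is a ground state.
\end{proof}

The proof shows that every ground state with exponent $\mu$ satisfies
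\begin{align}\label{level}
\|u\|_p^{p-2}=\kappa(\mu)^{-1}.
\end{align}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Let $u$ be a soliton with exponent $\mu\in(0,2\pi)$. Set $K:=K_\mu$ and $g_0:=N(u)$, and regard $X:=L^{p'}(Q)$ as a real Banach space.

\begin{lemma}\label{lem:orbit}
The map $(y,\xi)\mapsto\mathcal W_{y,\xi}g_0\in X$ is $C^1$ near the origin. If $p=4$, it is real analytic there.
\end{lemma}

\begin{proof}
Let $\mathcal F(g):=g-N(Kg)$. This is a $C^1$ map of $X$, and a continuous polynomial if $p=4$. We have $\mathcal F(g_0)=0$ and $\mathcal F'(g_0)=1-N'(u)K$. Here $N'(u)$ is multiplication by a real $2\times2$ matrix with entries in $L^{p/(p-2)}(Q)$.

If $A$ is a bounded matrix function supported in some $Q_B$, then $AK$ is compact on $X$. This follows from Lemma \ref{lem:loc}, because $X$ is reflexive and $L^2(Q_B)\subset L^{p'}(Q_B)$. By H\"older's inequality, $N'(u)K$ is a norm limit of such operators, so it is compact. Therefore $\mathcal F'(g_0)$ has a kernel $X_0$ of finite dimension $k$, and a closed range $Y$ of finite codimension. Let $\Pi$ be a bounded projection onto $Y$.

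Consider the functionals $g\mapsto\ip g{b\,Th}$, where $b\in C([0,1];\C)$ and $h$ is a Hermite function. They separate the points of $X$. Indeed, if they all vanish at $g$, then for almost every $t$ the tempered distribution $U(t)^{-1}g(t)$ annihilates all Hermite functions, and so $g=0$. Hence we can choose $k$ of them which form a map $\ell:X\to\R^k$ that is bijective on $X_0$.

The derivative at $g_0$ of
\begin{align*}
\Phi:=(\Pi\mathcal F,\ell):X\to Y\times\R^k
\end{align*}
is then an isomorphism. By the inverse function theorem, $\Phi$ has a local inverse of class $C^1$, which is real analytic if $p=4$.

Now $\mathcal W_{y,\xi}$ commutes with $\mathcal F$, and $\mathcal W_{y,\xi}g_0\to g_0$ in $X$ as $(y,\xi)\to0$. Therefore, for small $(y,\xi)$,
\begin{align}\label{trick}
\mathcal W_{y,\xi}g_0=\Phi^{-1}\left(0,\ell(\mathcal W_{y,\xi}g_0)\right).
\end{align}
By \eqref{gal}, each component of $\ell(\mathcal W_{y,\xi}g_0)$ has the form
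\begin{align*}
\ip{\mathcal W_{y,\xi}g_0}{b\,Th}=\ip{T^*(\overline bg_0)}{W_{y,\xi}^{-1}h}.
\end{align*}
This is real analytic in $(y,\xi)$, because $T^*(\overline bg_0)\in L^2$ and $h$ is a polynomial times a Gaussian. The lemma now follows from \eqref{trick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have $\mathcal W_{y,\xi}u=K\mathcal W_{y,\xi}g_0$. By Lemmas \ref{lem:K} and \ref{lem:orbit}, the map
\begin{align}\label{orbitu}
(y,\xi)\mapsto\mathcal W_{y,\xi}u\in C([0,1];L^2)
\end{align}
is $C^1$ near the origin. By \eqref{gal}, its derivatives at the origin are the distributions $-\nabla u$ and $\im xu-2D(t)\nabla u$. Hence $u\in C([0,1];\Sigma)$.

Let $n=1$ and $p=4$. Then \eqref{orbitu} is given by a convergent power series, so it extends to a bounded holomorphic function on a polydisc around $0\in\C^2$. For real $y$ and $\xi$,
\begin{align*}
u(t,\cdot-y)=(\mathcal W_{y,0}u)(t),\qquad e^{\im\xi x}u(t)=e^{\im\xi^2D(t)}(\mathcal W_{-2D(t)\xi,\xi}u)(t).
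\end{align*}
Since $D$ is bounded, both are restrictions of bounded holomorphic $L^2$-valued functions on a disc, with radius and bound independent of $t$. Cauchy's estimates give
\begin{align*}
\|\partial_x^mu(t)\|_{L^2}+\|x^mu(t)\|_{L^2}\leq C^{m+1}m!\qquad(m\geq0,\ t\in[0,1]).
\end{align*}
Summing the exponential series with $c<1/C$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

By \eqref{split}, the function $\kappa$ is continuous on $(0,2\pi)$, and
\begin{align}\label{asym}
\kappa(\mu)=\mu^{-1}\|T\|^2+O(1)\qquad\text{as }\mu\downarrow0 .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:3} {\rm(i)}]
Set $E(\mu):=\frac{p-2}p\kappa(\mu)^{-p/(p-2)}$ and $E(0):=0$. By \eqref{asym}, $E$ is continuous on $[0,\pi]$ and $E(\mu)=o(\mu)$ as $\mu\downarrow0$. Let $0<\lambda<\lambda_0:=E(\pi)/\pi$. The function $E(\mu)-\lambda\mu$ vanishes at $0$, is negative for small $\mu>0$, and is positive at $\pi$. So it attains its minimum over $[0,\pi]$ at some $\mu_*\in(0,\pi)$.

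Let $u$ be a ground state with exponent $\mu_*$ and let $g:=N(u)$. For $\mu$ near $\mu_*$, put
\begin{align*}
\widetilde\kappa(\mu):=\frac{\ip{K_\mu g}g}{\|g\|_{p'}^2},\qquad\widetilde E(\mu):=\frac{p-2}p\,\widetilde\kappa(\mu)^{-p/(p-2)} .
\end{align*}
Then $\widetilde E$ is smooth and $\widetilde E\geq E$. By \eqref{level} and Lemma \ref{lem:K}, equality holds at $\mu_*$. Thus $\widetilde E(\mu)-\lambda\mu$ has a local minimum at $\mu_*$, and $\widetilde E'(\mu_*)=\lambda$.

On the other hand, \eqref{split} and \eqref{K0} give
\begin{align*}
\frac d{d\mu}\Big|_{\mu=\mu_*}\ip{K_\mu g}g=-\frac{\|T^*g\|_{L^2}^2}{4\sin^2(\mu_*/2)}=-\|u(0)\|_{L^2}^2 .
\end{align*}
Since $\|g\|_{p'}^2=\kappa(\mu_*)^{-(2p-2)/(p-2)}$ by \eqref{level}, we obtain $\widetilde E'(\mu_*)=\|u(0)\|_{L^2}^2$. Hence $\|u(0)\|_{L^2}^2=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3} {\rm(ii)}]
Set $w_j:=\mu_j^{-1/(p-2)}u_j$ and $\varphi_j:=w_j(0)$. By \eqref{level} and \eqref{asym}, $\|w_j\|_p\to L:=\|T\|^{-2/(p-2)}$. By \eqref{K0} and Lemma \ref{lem:str},
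\begin{align}\label{small}
\|w_j-T\varphi_j\|_{L^p(Q)\cap C([0,1];L^2)}\lesssim\mu_j,\qquad\varphi_j=\frac{\im\mu_j}{e^{\im\mu_j}-1}T^*N(w_j).
\end{align}
The first relation gives $\|T\varphi_j\|_p\to L$. The second gives $\limsup\|\varphi_j\|_{L^2}\leq\|T\|L^{p-1}=L/\|T\|$. Together they show that $\|\varphi_j\|_{L^2}\to L/\|T\|=:M$.

By Lemmas \ref{lem:coc} and \ref{lem:sym}, we may assume $\varphi_j\wto\varphi\neq0$. By Lemma \ref{lem:loc}, we may also assume $T\varphi_j\to T\varphi$ almost everywhere. The Brezis--Lieb lemma \cite{BL} gives
\begin{align*}
\|T\varphi_j\|_p^p=\|T\varphi\|_p^p+\|T(\varphi_j-\varphi)\|_p^p+o(1),
\end{align*}
and therefore
\begin{align*}
M^p\leq\|\varphi\|_{L^2}^p+\left(M^2-\|\varphi\|_{L^2}^2\right)^{p/2}.
\end{align*}
As $p>2$ and $\varphi\neq0$, this forces $\|\varphi\|_{L^2}=M$. So $\varphi_j\to\varphi$ in $L^2$, and $\|T\varphi\|_p=\|T\|\|\varphi\|_{L^2}$. Passing to the limit in \eqref{small}, we obtain $w_j\to T\varphi$ and $\varphi=T^*N(T\varphi)$, which is \eqref{GT}.
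\end{proof}

\section{Proof of Theorem \ref{thm:4}}\label{sec:4}

Suppose that $u\in C(\R;\Sigma)$ is a soliton. The functions
\begin{align*}
J:=\int|\nabla u|^2dx,\quad B:=\mathop{\rm Im}\int\overline u\,x\cdot\nabla u\,dx,\quad V:=\int|xu|^2dx,\quad P:=\int|u|^pdx
\end{align*}
are continuous and $1$-periodic in $t$. They satisfy the virial identities
\begin{align}\label{vir}
V'=4d(t)B,\qquad B'=2d(t)J-\frac{4\alpha}pP .
\end{align}
In case (i), \eqref{eq} is an autonomous energy subcritical NLS on each step. There \eqref{vir} and the conservation of mass and energy are standard; see \cite[Chapters 4 and 6]{Caz}.

In case (ii), $d$ is smooth and $\Sigma$ is an algebra. Hence $U(t)^{-1}u(t)$ belongs to $C^1(\R;\Sigma)$, and $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$. Since $U(t)^{-1}xU(t)=x-2\im D(t)\partial_x$, all four functions are $C^1$, and \eqref{vir} follows by direct differentiation. We also find $J'=-2\ip{\Delta u}{\im N(u)}$ and $P'=4d(t)\ip{N(u)}{\im\Delta u}$, so that
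\begin{align}\label{en}
d(t)J'=\tfrac12P' .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:4} {\rm(i)}]
Both steps have $t_1$ as an endpoint. So the conservation of energy on each of them gives
\begin{align*}
d(t)J(t)-\frac2pP(t)=d(t)J(t_1)-\frac2pP(t_1)\qquad\text{for almost every }t\in(0,1).
\end{align*}
We integrate this over $(0,1)$. The first term on the right disappears by \eqref{mean}. By \eqref{vir} and the periodicity of $B$, the first term on the left gives $\frac{2\alpha}p\int_0^1P\,dt$. Hence
\begin{align*}
(1-\alpha)\int_0^1P\,dt=P(t_1).
\end{align*}
Since $\alpha\geq1$, we get $u(t_1)=0$. By the conservation of mass $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} {\rm(ii)}]
Write $D=\sin^2\vartheta$ with $\vartheta(t):=\pi t+\frac\epsilon2\sin2\pi t$. Then $\vartheta'>0$ and $d=\vartheta'\sin2\vartheta$. The function $h:=\sin2\vartheta/(4\vartheta')$ is smooth and $1$-periodic, and $h(t)d(t)=D(t)(1-D(t))$. Set
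\begin{align*}
I:=D(1-D)J-\tfrac12(1-2D)B-\tfrac14V .
\end{align*}
By \eqref{vir} with $4\alpha/p=1/2$, and by \eqref{en},
\begin{align*}
I'=D(1-D)J'+\tfrac14(1-2D)P=\tfrac12hP'+\tfrac14P\cos2\vartheta .
\end{align*}
Since $I$ is periodic, an integration by parts yields
\begin{align*}
0=\int_0^1\left(h'-\tfrac12\cos2\vartheta\right)P\,dt=-\int_0^1\frac{\vartheta''\sin2\vartheta}{4(\vartheta')^2}P\,dt=\frac{\pi^2\epsilon}2\int_0^1\frac{\sin2\pi t\,\sin2\vartheta}{(\vartheta')^2}P\,dt .
\end{align*}
The increasing function $2\vartheta$ takes the values $0,\pi,2\pi$ at $t=0,\frac12,1$. Hence $\sin2\pi t\,\sin2\vartheta>0$ on $[0,1]$ except at these three points. As $\epsilon\neq0$, we conclude that $P\equiv0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:str}}

Set $r:=p/\alpha$. Then $2<p<r$ and $2/r=n(1/2-1/p)$, so the dispersive estimate reads
\begin{align}\label{disp}
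\|e^{\im s\Delta}f\|_{L^p}\lesssim|s|^{-2/r}\|f\|_{L^{p'}} .
\end{align}
We use two inequalities in Lorentz spaces \cite{ON}. First, convolution with $|s|^{-2/r}$ is bounded from $L^{r',b}(\R)$ to $L^{r,b}(\R)$ for $1\leq b\leq\infty$. Second, H\"older's inequality and \eqref{weak} give
\begin{align}\label{comp}
\|F\circ D\|_{L^p(0,1)}^p=\int|F|^p\psi\,ds\lesssim\big\||F|^p\big\|_{L^{1/\alpha,1}}\lesssim\|F\|_{L^{r,p}}^p .
\end{align}

Let $F(s):=\|e^{\im s\Delta}f\|_{L^p}$. By \eqref{disp} and the convolution inequality with $b=2$,
\begin{align*}
\Big\|\int_\R e^{-\im s\Delta}H(s)\,ds\Big\|_{L^2}^2\lesssim\iint\frac{\|H(s)\|_{L^{p'}}\|H(s')\|_{L^{p'}}}{|s-s'|^{2/r}}\,ds\,ds'\lesssim\|H\|_{L^{r',2}(\R;L^{p'})}^2 .
\end{align*}
By duality, $\|F\|_{L^{r,2}}\lesssim\|f\|_{L^2}$. Since $L^{r,2}\subset L^{r,p}$, the boundedness of $T$ follows from \eqref{comp}.

Since $2<p<r$, we have $\|F\|_{L^{r,p}}\lesssim\|F\|_{L^{r,2}}^{1-\theta_1}\|F\|_{L^r}^{\theta_1}$ for some $\theta_1\in(0,1)$. Since $2<p<2+4/n$, the admissible pair $(r,p)$ lies strictly between $(\infty,2)$ and $(2+4/n,2+4/n)$. So H\"older's inequality gives
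\begin{align*}
\|F\|_{L^r}\leq\|f\|_{L^2}^{1-\theta_2}\|e^{\im s\Delta}f\|_{L^{2+4/n}(\R\times\R^n)}^{\theta_2}
\end{align*}
for some $\theta_2\in(0,1)$. This proves \eqref{refined} with $\theta=\theta_1\theta_2$.

Finally, let $g\in L^{p'}(Q)$. By \eqref{comp} and duality, the image of the measure $\|g(t)\|_{L^{p'}}dt$ under $D$ has a density $\gamma$ with $\|\gamma\|_{L^{r',p'}}\lesssim\|g\|_{p'}$. By \eqref{disp}, the $L^p(\R^n)$ norm at time $t$ of the integral in \eqref{inhom} is at most
\begin{align*}
C\|G\|_{L^\infty}\int_0^1\frac{\|g(t')\|_{L^{p'}}}{|D(t)-D(t')|^{2/r}}\,dt'=C\|G\|_{L^\infty}\left(|s|^{-2/r}*\gamma\right)(D(t)).
\end{align*}
The convolution belongs to $L^{r,p'}\subset L^{r,p}$, with norm $\lesssim\|g\|_{p'}$. One more application of \eqref{comp} gives \eqref{inhom}. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~J. Ablowitz and G.~Biondini, Multiscale pulse dynamics in communication systems with strong dispersion management, Opt. Lett. 23 (1998).

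\bibitem{Ang} S.~B. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem{ASS} P.~Antonelli, J.-C. Saut and C.~Sparber, Well-posedness and averaging of NLS with time-periodic dispersion management, Adv. Differential Equations 18 (2013). arXiv:1204.4468.

\bibitem{BV} P.~B\'egout and A.~Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{BCN} H.~Brezis, J.-M. Coron and L.~Nirenberg, Free vibrations for a nonlinear wave equation and a theorem of P.~Rabinowitz, Comm. Pure Appl. Math. 33 (1980).

\bibitem{BL} H.~Brezis and E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).

\bibitem{CK} R.~Carles and S.~Keraani, On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case, Trans. Amer. Math. Soc. 359 (2007).

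\bibitem{Caz} T.~Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CHL} M.-R. Choi, D.~Hundertmark and Y.-R. Lee, Thresholds for existence of dispersion management solitons for general nonlinearities, SIAM J. Math. Anal. 49 (2017). arXiv:1508.05888.

\bibitem{CL} M.-R. Choi and Y.-R. Lee, Averaging of dispersion managed nonlinear Schr\"odinger equations, Nonlinearity 35 (2022). arXiv:2108.07444.

\bibitem{CE} F.~H. Clarke and I.~Ekeland, Hamiltonian trajectories having prescribed minimal period, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CS} P.~Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, J. Amer. Math. Soc. 1 (1988).

\bibitem{Ek} I.~Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974).

\bibitem{EHL} M.~B. Erdo\u{g}an, D.~Hundertmark and Y.-R. Lee, Exponential decay of dispersion managed solitons for vanishing average dispersion, Math. Res. Lett. 18 (2011). arXiv:1009.3707.

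\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, Adv. Math. 280 (2015).

\bibitem{GT} I.~Gabitov and S.~K. Turitsyn, Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation, Opt. Lett. 21 (1996).

\bibitem{GW} L.~Gagnon and P.~Winternitz, Symmetry classes of variable coefficient nonlinear Schr\"odinger equations, J. Phys. A 26 (1993).

\bibitem{HL09} D.~Hundertmark and Y.-R. Lee, Decay estimates and smoothness for solutions of the dispersion managed non-linear Schr\"odinger equation, Comm. Math. Phys. 286 (2009).

\bibitem{HL12} D.~Hundertmark and Y.-R. Lee, On non-local variational problems with lack of compactness related to non-linear optics, J. Nonlinear Sci. 22 (2012).

\bibitem{KW} J.~L. Kazdan and F.~W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974).

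\bibitem{KV} R.~Killip and M.~Visan, Nonlinear Schr\"odinger equations at critical regularity, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013.

\bibitem{Kunze} M.~Kunze, On a variational problem with lack of compactness related to the Strichartz inequality, Calc. Var. Partial Differential Equations 19 (2004).

\bibitem{Lush} P.~M. Lushnikov, On the boundary of the dispersion-managed soliton existence, arXiv:nlin/0008010.

\bibitem{Maeda} M.~Maeda, Existence and asymptotic stability of quasi-periodic solutions of discrete NLS with potential, SIAM J. Math. Anal. 49 (2017).

\bibitem{MV} F.~Merle and L.~Vega, Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D, Internat. Math. Res. Notices (1998).

\bibitem{Murphy} J.~Murphy, A note on averaging for the dispersion-managed NLS, arXiv:2403.00945.

\bibitem{NDFK} J.~H.~B. Nijhof, N.~J. Doran, W.~Forysiak and F.~M. Knox, Stable soliton-like propagation in dispersion managed systems with net anomalous, zero and normal dispersion, Electron. Lett. 33 (1997).

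\bibitem{ON} R.~O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963).

\bibitem{PY} D.~E. Pelinovsky and J.~Yang, Parametric resonance and radiative decay of dispersion-managed solitons, SIAM J. Appl. Math. 64 (2004).

\bibitem{SKDBB} N.~J. Smith, F.~M. Knox, N.~J. Doran, K.~J. Blow and I.~Bennion, Enhanced power solitons in optical fibres with periodic dispersion management, Electron. Lett. 32 (1996).

\bibitem{Stan} M.~Stanislavova, Regularity of ground state solutions of dispersion managed nonlinear Schr\"odinger equations, J. Differential Equations 210 (2005).

\bibitem{ZGJT} V.~Zharnitsky, E.~Grenier, C.~K.~R.~T. Jones and S.~K. Turitsyn, Stabilizing effects of dispersion management, Phys. D 152--153 (2001).

\end{thebibliography}

\end{document}
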